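# The coarsening exponent of local mass-exchange models with random initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles on $\mathbb Z$ exchange mass with their nearest living neighbours by a discrete backward fast-diffusion equation with exponent $\beta<1$, $\beta\ne0$, and are removed when their mass reaches zero. Scaling and simulations predict that the mean size grows like $t^{1/(1-\beta)}$ for generic data. We prove this law, up to logarithmic factors and at all large times, for independent initial sizes with a compactly supported density of bounded variation. We also prove that the infinite system almost surely has exactly one solution. The same growth law holds on finite networks of bounded degree that are rewired as particles disappear, in any dimension. In that generality the logarithm in the lower bound is necessary.

## 1. Introduction

Fix $\beta\in(-\infty,0)\cup(0,1)$ and put
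$$\alpha=\frac1{1-\beta},\qquad G(x)=\operatorname{sgn}(\beta)\,x^\beta .$$
The function $G$ is increasing and concave. We study the system
$$\dot x_k=2G(x_k)-G(x_{k^-})-G(x_{k^+}),\qquad k\in\mathbb Z. \tag{1}$$
A particle that reaches size zero is removed for good, and $k^\pm$ are the nearest living labels to the right and left of $k$. The model comes from the coarsening of sand ripples [HK]. It was proposed in [HNV] as a test case for coarsening with local correlations.

A *solution* of (1) is a family of continuous functions $x_k\ge0$ on $[0,\infty)$ such that:

- $x_k>0$ exactly on an interval $[0,\tau_k)$, where $\tau_k\le\infty$;
- the function $v_k$, equal to $x_k^\beta$ before $\tau_k$ and to $0$ afterwards, is locally integrable;
- (1) holds in integrated form up to time $\tau_k$, with the term of a missing neighbour omitted.

This is the formulation of [HNV, E], except that we impose no bound on $\sup_kx_k(t)$.

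### Previous results

The predicted growth law is $\ell(t)\sim t^\alpha$, where $\ell$ is the mean size of the living particles.

Upper bounds on coarsening rates, usually averaged in time, are known for many models through the method of Kohn and Otto [KO]; see [EG, ES] for discrete ill-posed diffusions. Lower bounds cannot hold for all data, because there are unstable equilibria at every scale.

For $\beta<0$, Helmers, Niethammer and Velázquez [HNV] proved existence for (1) under a uniform density condition, gave an example of non-uniqueness, and proved a weak upper bound. They observed the law $t^\alpha$ numerically for initial sizes uniformly distributed in $(0,1)$. They posed the problem of finding conditions on the data that guarantee this behaviour.

Eichenberg [E] constructed special solutions that grow like $t^\alpha$, by reversing time and inserting particles. His construction also gives solutions that freeze or grow arbitrarily slowly. He left open which data satisfy a lower bound.

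Two-sided bounds are known for the mean-field Lifshitz–Slyozov–Wagner equation (Niethammer and Velázquez [NV], Conlon [C]), where the size distribution obeys a closed equation. In the linear case $\beta=1$, Lazar and Pemantle [LP] showed that the Poisson process is exactly self-similar. For $\beta\neq1$, I know of no earlier lower bound on the growth rate of (1) with independent random data.

### New results

For $t\ge2$ put
$$L(t)=t^\alpha\quad(\beta>0),\qquad L(t)=t^\alpha(\log t)^{1-\alpha}\quad(\beta<0).$$
Call a probability density *$K$-admissible* if it is supported in $[0,1]$ and its total variation on $\mathbb R$ is at most $K$. Such a density is bounded by $K$. Uniform densities on arbitrarily short intervals are examples. Other compact supports reduce to this case by scaling.

**Theorem A.** *Let the $x_k(0)$, $k\in\mathbb Z$, be independent with a common $K$-admissible density. Almost surely, (1) has exactly one solution, and for every $t\geq 0$ the limit*
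$$\ell(t)=\lim_{m\to\infty}\frac{\sum_{|k|\le m}x_k(t)}{\#\{|k|\le m:\ x_k(t)>0\}}$$
*exists. The function $\ell$ is deterministic, and with $C=C(\beta,K)$,*
$$C^{-1}\Big(\frac t{\log t}\Big)^{\alpha}\le\ell(t)\le C\,L(t)\qquad\text{for all }t\ge2 .$$
*In particular $\log\ell(t)/\log t\to1/(1-\beta)$.*

The growth law does not depend on the geometry. Let $V$ be a set of $N\ge2$ labels. A *network rule* assigns to every $S\subset V$ symmetric weights $c^S_{ij}\ge0$, $i,j\in S$, with $c^S_{ii}=0$. We write $c_i^S=\sum_jc^S_{ij}$ and assume
$$c_i^S\le\kappa\ \text{ for all } i\in S,\qquad c_i^S\ge1\ \text{ for at least half of the } i\in S\text{ if }|S|\ge2. \tag{2}$$
With $S(t)$ the set of living particles, the dynamics is
$$\dot x_i=\sum_{j\in S(t)}c^{S(t)}_{ij}\big(G(x_i)-G(x_j)\big),\qquad i\in S(t). \tag{3}$$
One example is (1) on the ring $\mathbb Z/N\mathbb Z$. Another places the particles at distinct points of $\mathbb R^d$ and links each survivor to its $k$ nearest survivors.

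Write $n(t)=|S(t)|$, let $M$ be the conserved total mass, and set $\ell(t)=M/n(t)$.

**Theorem B.** *Assume (2), and let the $x_i(0)$ be independent with $K$-admissible densities, not necessarily equal. There is $C=C(\beta,\kappa,K)$ such that, with probability at least $1-2N^{-2}$, we have $M\ge N/C$ and*
$$C^{-1}\min\Big\{N,\Big(\frac t{\log t}\Big)^{\alpha}\Big\}\le\ell(t)\le C\,L(t)\qquad\text{for all }t\ge2 .$$

**Proposition C.** *The logarithm in the lower bound of Theorem B cannot be replaced by a function that is $o(\log t)$.*

I do not know whether the logarithms can be removed for the particular rule (1). Convergence to a self-similar size distribution and the case $\beta=1$ are not treated here.

### The idea

The flow expands phase volume, so the states that coarsen slowly form a set of exponentially small volume. The difficulty is that removing particles lowers the dimension. After many removals, the law of the survivors might concentrate on that set.

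We exclude this by conditioning on all past vanishing times. The initial state is then a function of the present state, and the Jacobian of this parametrisation is *increasing* in the present state. This follows from the comparison principle for the reversed flow and the concavity of $G$. It gives a bound on the density of the survivors that holds for all time (Proposition 5).

Time reversal with insertion of particles is taken from [E]. For $\beta=1$, time reversal and the divergence of the flow are used in [LP]. A one-variable relative of our monotonicity is the convexity of backward characteristics used in [C].

**Notation.** We write $|x|$ for the $\ell^1$ norm, and $a=-\beta$ when $\beta<0$. Constants $c,C>0$ depend only on $\beta,\kappa,K$ unless stated otherwise.

## 2. Finite systems and time reversal

For $0\le\varepsilon<1$, the *$\varepsilon$-system* is (3) with $G$ replaced by $g(x)=G(x+\varepsilon)$. For living particles put $v_i=(x_i+\varepsilon)^\beta$. Then
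$$\dot x_i\le\kappa v_i\quad(\beta>0),\qquad \dot x_i\ge-\kappa v_i\quad(\beta<0). \tag{4}$$
So $(x_i+\varepsilon)^{1-\beta}$ is monotone up to a linear function of time. It is bounded by conservation of mass. Hence the state has a limit at the first vanishing time. We remove the vanished particles and restart. In this way every positive datum has a unique global solution.

Between vanishing times, the reversed flow is
$$\dot u_i=\sum_jc_{ij}\big(g(u_j)-g(u_i)\big). \tag{5}$$

**Lemma 1.** *The flow (5) preserves the coordinatewise order and does not increase $\ell^1$ distances.*

*Proof.* For two solutions $u,u'$ let $w_i=g(u_i)-g(u_i')$ and $I=\{i:u_i>u_i'\}$. Almost everywhere in time,
$$\frac d{dt}\sum_i(u_i-u_i')_+=\sum_{i\in I,\,j\notin I}c_{ij}(w_j-w_i)\le0.\qquad\square$$

**Lemma 2.** *Fix $\varepsilon\ge0$ and $s>0$. For Lebesgue-almost every datum, no two particles vanish simultaneously and none vanishes at time $s$.*

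*Proof.* We use induction on the number $n$ of particles; the case $n=1$ is trivial. For a datum $x$ whose first vanishing time $\tau$ is finite, let $y\in\partial[0,\infty)^n$ be the state at time $\tau$.

Let $x,x'$ be two such data in a fixed compact subset of $(0,\infty)^n$, with $h=\tau-\tau'\ge0$. Lemma 1 gives $|x(h)-x'|\le|y-y'|$. Also $|x(h)-x|\le C'h$, where $C'$ depends on the compact set. So on this set $x$ is a Lipschitz function of $(\tau,y)$. Consequently, the data whose pair $(\tau,y)$ lies in a given set of $n$-dimensional measure zero form a null set.

Apply this to the pairs for which $\tau=s$, or $y$ has two zero coordinates, or $y$ has one zero coordinate and the remaining ones are exceptional for the smaller system and the remaining time. These pairs form a null set by induction and Fubini's theorem. $\square$

**Lemma 3.** *Fix a datum for which the $0$-system has no simultaneous vanishings. As $\varepsilon\to0$, the solutions converge locally uniformly and each vanishing time converges in $(0,\infty]$.*

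*Proof.* Away from vanishing times this is continuous dependence for smooth equations. Suppose that $i$ vanishes in the $0$-system at the state $y$. Then $c_i>0$, and the other living coordinates of $y$ are positive.

Near $y$, the differences $g(x_j)-g(x_i)$, $j\ne i$, are bounded below by a positive constant, uniformly in small $\varepsilon$. Hence $\dot x_i\le-1/C'$ and $|\dot x_j|\le C'|\dot x_i|$ there, with $C'$ independent of $\varepsilon$. A trajectory that comes within $\delta$ of $y$ therefore loses particle $i$ within time $O(\delta)$, while staying within $O(\delta)$ of $y$. Let $\varepsilon\to0$ and then $\delta\to0$, and repeat at the next vanishing time. $\square$

Now let $\varepsilon>0$. Fix $s>0$ and a nonempty $S\subset V$. Let $\mathcal H_S$ be the set of *histories*: vectors $\tau\in(0,s)^{V\setminus S}$ with distinct entries such that $c_i^{S_i}>0$ for each $i\notin S$, where $S_i=S\cup\{j:\tau_j\ge\tau_i\}$. This set is open. For $S=V$ it is a single point of measure one.

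Given $\tau\in\mathcal H_S$ and any $y\in(0,\infty)^S$, start from $y$ at time $s$ and run backwards by (5), inserting particle $i$ with size zero at time $\tau_i$. Positive coordinates stay positive, because $\dot u_i\ge-\kappa g'(0)u_i$. An inserted particle starts to grow with speed
$$\nu_i=\sum_jc^{S_i}_{ij}\big(g(x_j(\tau_i))-g(0)\big)>0. \tag{6}$$
We arrive at a datum $\Phi_S(\tau,y)\in(0,\infty)^V$ with $|\Phi_S(\tau,y)|=|y|$.

The map $\Phi_S$ is smooth, and it is injective by forward uniqueness. By Lemma 2 its image is the event $\{S(s)=S\}$, up to a null set.

**Lemma 4.** *The absolute value of the Jacobian determinant of $\Phi_S$ is*
$$J=\prod_{i\notin S}\nu_i\cdot\exp\Big(-\int_0^s\sum_{i\in S(t)}c_i^{S(t)}g'(x_i(t))\,dt\Big). \tag{7}$$
*For fixed $\tau$, it is nondecreasing in each coordinate of $y$.*

*Proof.* Let $\Psi_t$ be the flow of (5) on the full set $V$, and let $F$ be its vector field. Then $\operatorname{div}F=-\sum_ic_ig'(u_i)$. For $S=V$, (7) is Liouville's formula.

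Otherwise let $i$ be the first particle to vanish, and let $w$ be the state of the others at time $\tau_i$. The datum is $\Psi_{\tau_i}(w,0)$. We have $\partial_t\Psi_t=D\Psi_t\,F$ and $F_i(w,0)=\nu_i$. So the map $(\tau_i,w)\mapsto\Psi_{\tau_i}(w,0)$ has absolute Jacobian $\nu_i\det D\Psi_{\tau_i}$.

The map $(\tau,y)\mapsto(\tau_i,w)$ is block triangular. For fixed $\tau_i$ it is a map of the same kind as $\Phi_S$ with one particle fewer. Formula (7) follows by induction.

If $y$ increases while $\tau$ is fixed, then every $x_j(t)$, $t\le s$, increases or stays the same, by Lemma 1. Since $g$ is increasing and $g'$ is decreasing, every factor in (7) is nondecreasing. $\square$

## 3. A density bound and a volume bound

In this section $\varepsilon>0$. All bounds are uniform in $\varepsilon$.

**Proposition 5.** *Let the initial law $\mathbb Q$ have a density $q$ on $(0,\infty)^V$ such that $q(x)e^{b|x|}$ is nondecreasing in each coordinate, for some $b>0$. Then for every $s\ge0$, every nonempty $S\subset V$ and every Borel set $Y\subset(0,\infty)^S$,*
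$$\mathbb Q\big(S(s)=S,\ x(s)\in Y\big)\le b^{|S|}\operatorname{vol}(Y)\;\mathbb Q\big(S(s)=S\big).$$

*Proof.* For $s>0$, on the event $\{S(s)=S\}$ the state $x(s)$ has density
$$q_S(y)=\int_{\mathcal H_S}q(\Phi_S(\tau,y))\,J(\tau,y)\,d\tau .$$
The domain of integration does not depend on $y$. By Lemmas 1 and 4 and conservation of mass, $q_S(y)e^{b|y|}$ is nondecreasing. For $s=0$ this is the hypothesis. Hence, for every $y$,
$$\mathbb Q(S(s)=S)\ge\int_{(0,\infty)^S}q_S(y+h)\,dh\ge q_S(y)\int_{(0,\infty)^S}e^{-b|h|}\,dh=q_S(y)\,b^{-|S|}.\qquad\square$$

For a living particle define the *rate*
$$\lambda_i=\frac{c_iv_i}{x_i+\varepsilon}\quad(\beta>0),\qquad \lambda_i=\frac{\sum_jc_{ij}v_j}{x_i+\varepsilon}\quad(\beta<0),$$
and put $\lambda_i=0$ after $\tau_i$. The *cost* of particle $i$ up to time $T$ is
$$\Lambda_i(T)=\int_0^T\lambda_i\,dt+\begin{cases}\mathbf 1_{\{\tau_i\le T\}}\log^+(1/\nu_i),&\beta>0,\\ 0,&\beta<0.\end{cases}$$
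We use the same definitions for $\varepsilon=0$.

For $|S|=n$ let $\Omega_S(R)=(0,R]^S$ if $\beta>0$, and $\Omega_S(R)=\{x\in(0,\infty)^S:|x|\le nR\}$ if $\beta<0$.

**Proposition 6.** *There is $\theta=\theta(\beta)>0$ such that, for the system started with the particles of $S$, and for $R\ge2$ and $0<T\le R$,*
$$\int_{\Omega_S(R)}\exp\Big(\theta\sum_{i\in S}\Lambda_i(T)\Big)\,dx\le R^{Cn}.$$

*Proof.* Write $\Omega=\Omega_S(R)$ and $\Sigma=\sum_i\Lambda_i(T)$. Regard the Jacobian (7) at time $T$ as a function of the datum. Changing variables and summing over the final set of survivors $S'$ gives
$$\int_\Omega\frac{dx}J\le\sum_{S'\subset S}T^{\,n-|S'|}\frac{(nR)^{|S'|}}{|S'|!}\le(1+T)^n(eR)^n\le R^{Cn}. \tag{8}$$

Let $\beta>0$. By (4) all sizes stay below $R^C$ on $[0,T]$, so $\nu_i\le R^C$. Since $c_ig'(x_i)=\beta\lambda_i$ and $\beta<1$, we get $J\le R^{Cn}e^{-\beta\Sigma}$. So (8) proves the claim with $\theta=\beta$.

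Let $\beta<0$. Then $\dot x_i=\sum_jc_{ij}(v_j-v_i)$, and therefore
$$\frac d{dt}\log v_i=c_ig'(x_i)-a\lambda_i .$$
Also $\nu_i\le\kappa\varepsilon^{-a}=\kappa v_i(\tau_i-)$. When we substitute these in (7), the singular factors cancel:
$$J\le\kappa^n\prod_{i\in S}v_i(0)\prod_{i\in S'}(x_i(T)+\varepsilon)^a\;e^{-a\Sigma}\le R^{Cn}\prod_{i\in S}x_i(0)^{-a}\,e^{-a\Sigma}.$$
The last step uses $\prod_{i\in S}(x_i(T)+1)\le(R+1)^n$. By (8),
$$\int_\Omega e^{a\Sigma}\prod_ix_i^{a}\,dx\le R^{Cn}.$$
On the other hand,
$$\int_\Omega\prod_ix_i^{-1/2}\,dx\le e^n\Big(\int_0^\infty z^{-1/2}e^{-z/R}\,dz\Big)^n\le R^{Cn}.$$
Hölder's inequality with weights $1/(1+2a)$ and $2a/(1+2a)$ gives the claim with $\theta=a/(1+2a)$. $\square$

Many survivors force a large total rate. Precisely, if $n(t)\ge2$ and $\ell(t)\le D$ with $D\ge1$, then
$$\sum_i\lambda_i(t)\ge c\,n(t)\,D^{\beta-1}. \tag{9}$$
Indeed, at most $n(t)/(8\kappa)$ particles are larger than $8\kappa D$. By (2), the ordered pairs $(i,j)$ have total weight at least $n(t)/2$, and those containing such a large particle have weight at most $n(t)/4$. Each remaining pair contributes at least $c_{ij}(8\kappa D+1)^{\beta-1}$ to the sum.

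## 4. Proofs of Theorem B and Proposition C

Let $\mathbb P$ be the initial law. Its density is at most $K^N$, so
$$\mathbb P\big(M\le N/(e^3K)\big)\le \frac{(N/e^3)^N}{N!}\le e^{-2N}\le N^{-2}. \tag{10}$$

### The lower bound

Let $A\ge2$ be a large constant and $j_*=\lfloor\log_2N\rfloor$. Put
$$m_j=N2^{-j},\qquad T_j=Aj\,2^{j(1-\beta)},\qquad t_j=T_1+\dots+T_j,\qquad t_0=0.$$
For $\varepsilon>0$ and $1\le j\le j_*$, consider the event
$$B_j=\{x(0)\in(0,1]^V,\ \ n(t_{j-1})\le2m_j,\ \ n(t_j)>m_j\}.$$

*Change of measure.* Let $f_i$ be the right-continuous version of the density of $x_i(0)$, and let $b=K2^j$. Put
$$\hat f_i(z)=f_i(z)+\int_{[0,z]}e^{-b(z-w)}\,|Df_i|(dw).$$
Then $\hat f_i\ge f_i$ and $\int\hat f_i\le1+2^{-j}$. The function $e^{bz}\hat f_i(z)$ is nondecreasing, since its distributional derivative is $e^{bz}(bf_i+Df_i+|Df_i|)\ge0$.

The product $\mathbb Q$ of the normalised $\hat f_i$ therefore satisfies the hypothesis of Proposition 5, and
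$$\mathbb P\le(1+2^{-j})^N\,\mathbb Q\le e^{m_j}\,\mathbb Q.$$

*Volume of the slow set.* Let $R=(A2^j)^{C_1}$. Choose $C_1=C_1(\beta,\kappa)$ so large that $T_j\le R$ and that, on $B_j$, the state $x(t_{j-1})$ lies in $\Omega_{S(t_{j-1})}(R)$. This is possible by (4) if $\beta>0$, and because $\ell(t_{j-1})\le2^j$ if $\beta<0$.

For $m_j<|S|\le2m_j$, let $Y_S$ be the set of $y\in\Omega_S(R)$ with $|y|\le N$ from which more than $m_j$ particles survive for time $T_j$. Since $m_j\ge1$, (9) applies with $D=2^j$. It gives $\sum_i\Lambda_i(T_j)\ge cAjm_j$ on $Y_S$. By Proposition 6,
$$\operatorname{vol}(Y_S)\le R^{Cm_j}e^{-cAjm_j}.$$

*Conclusion.* Apply Proposition 5 at time $t_{j-1}$ and sum over $S$. The probabilities $\mathbb Q(S(t_{j-1})=S)$ add up to at most one, so
$$\mathbb P(B_j)\le e^{m_j}\,b^{2m_j}R^{Cm_j}e^{-cAjm_j}\le\exp\big(m_j[C(j+\log A)-cAj]\big).$$
Fix $A$ so large that the right side is at most $e^{-4jm_j}$ for all $j\geq1$. Since $jm_j\ge j_*m_{j_*}\ge j_*$,
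$$\sum_{j=1}^{j_*}\mathbb P(B_j)\le j_*e^{-4j_*}\le N^{-2}.$$
Outside these events, induction gives $n(t_j)\le m_j$ for all $j\le j_*$. By Lemmas 2 and 3, this conclusion also has probability at least $1-N^{-2}$ for $\varepsilon=0$. From now on $\varepsilon=0$.

On this event $n(t)=1$ for $t\ge t_{j_*}$. If $t\ge2$ and $t_j\le t<t_{j+1}$, then $t\le C(j+1)2^{j(1-\beta)}$, which implies $2^j\ge c(t/\log t)^\alpha$. Hence
$$n(t)\le\max\big\{1,\ CN(\log t/t)^\alpha\big\}\qquad\text{for all }t\ge2. \tag{11}$$
Together with (10), this is the lower bound on $\ell$.

### The upper bound

For $\beta>0$, (4) gives $\ell(t)\le\max_ix_i(t)\le(1+\kappa t)^\alpha$, as observed in [E].

For $\beta<0$ we deduce the upper bound from (11) and $M\ge cN$. Let
$$\mathcal E=\sum_ix_i^\alpha,\qquad Z=\sum_i(x_i-D)_+,$$
where $D\ge1$, so that $Z(0)=0$. Since $x_i^{\alpha-1}=v_i^\alpha$, we have almost everywhere
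$$-\dot{\mathcal E}=\frac\alpha2\sum_{i,j}c_{ij}(v_i-v_j)(v_i^\alpha-v_j^\alpha),\qquad \dot Z=\sum_{x_i>D\ge x_j}c_{ij}(v_j-v_i).$$

Let $w\ge2D^{-a}$. At most $N/D$ particles exceed $D$, so the terms of $\dot Z$ with $v_j\le w$ add up to at most $\kappa wN/D$. In the other terms $v_i\le v_j/2$, and so $v_j^\alpha-v_i^\alpha\ge cw^\alpha$. Hence $\dot Z\le\kappa wN/D-Cw^{-\alpha}\dot{\mathcal E}$, and
$$Z(2s)-Z(s)\le\kappa wsN/D+Cw^{-\alpha}\mathcal E(s). \tag{12}$$

Fix $t\ge2$ and put $\omega(s)=(\log t/s)^{1-\alpha}$. If $n(s)=1$, nothing moves after time $s$. Otherwise, for $0<s\le t$, concavity and (11) give
$$\mathcal E(s)\le n(s)^{1-\alpha}N^\alpha\le CN\omega(s)^\alpha .$$
For $s<2$ the last inequality only uses $n(s)\le N$.

Take $D=RL(t)=Rt\,\omega(t)$ with a constant $R\ge9$. For $s=2^{-k}t$, $k\ge1$, use (12) with $w=R^{1/2}2^{k\alpha/2}\omega(s)$. This is allowed because $D^{-a}\le t^{\alpha-1}\le w/2$. Since $s\,\omega(s)=2^{-k\alpha}L(t)$, summation gives
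$$Z(t)\le CN\sum_{k\ge1}\big(R^{-1/2}2^{-k\alpha/2}+R^{-\alpha/2}2^{-k\alpha^2/2}\big)\le CNR^{-\alpha/2}.$$
For a large constant $R$ this is at most $M/2$. Then $M/2\le\sum_i\min(x_i(t),D)\le n(t)D$, so $\ell(t)\le2RL(t)$. Theorem B is proved. $\square$

### Proof of Proposition C

Divide $V$ into blocks, each made of two groups of $m$ labels, and use the following rule.

- While a block has at least three survivors, the survivors of each of its groups form a separate ring.
- When a block has exactly two survivors, they are linked with weight one.
- The survivors of all blocks with a single survivor form one common ring.

At most a third of the particles in a block of the first kind are isolated, and at most one other particle is isolated. It follows that (2) holds with $\kappa=2$.

Take uniform data on $(0,1)$ and $m$ large. With probability tending to one as $N\to\infty$, at least half of the blocks have both group masses within $m^{2/3}$ of $m/2$.

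When such a block is reduced to two particles, their sizes are the two group masses. Their difference $d$ obeys $|\dot d|\le Cm^{\beta-1}|d|$ as long as $|d|\le m/4$. So the block still has at least two survivors at time $t=c\,m^{1-\beta}\log m$. At that time
$$\ell(t)\le2m\le C(t/\log t)^\alpha .$$
Since $m$ is arbitrarily large, the claim follows. $\square$

## 5. A regular solution on $\mathbb Z$

We now assume the hypotheses of Theorem A. For a solution of (1), define the costs $\Lambda_k(T)$ as above, with
$$\lambda_k=2x_k^{\beta-1},\quad \nu_k=(v_{k^-}+v_{k^+})(\tau_k)\qquad(\beta>0),$$
$$\lambda_k=(v_{k^-}+v_{k^+})/x_k\qquad(\beta<0).$$
An *$\eta$-run* is a set of four consecutive living particles, each of size at least $\eta$. Call a solution with data in $(0,1]$ *regular* if it has the following two properties.

- **(R1)** For every $T$, $\ \sum_{|k|\le m}\big(\Lambda_k(T)+\log(1/x_k(0))\big)=O(m)$.
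- **(R2)** For every $t\ge0$ there is $\eta>0$ such that the labels that begin an $\eta$-run at time $t$ have positive lower density on each half-line.

In this section we construct a regular solution as a limit of rings. Let $x^N$ be the random solution on $\mathbb Z/N\mathbb Z$, extended periodically.

**Estimates on rings.** Proposition 6 with $R=T+2$ gives $\mathbb E\exp(\theta\sum_k\Lambda_k(T))\le C(T)^N$ for $\varepsilon>0$. This passes to $\varepsilon=0$ by Lemmas 2 and 3 and Fatou's lemma. Jensen's inequality and rotation invariance then give
$$\mathbb E\,\Lambda_k^N(T)\le C(T). \tag{13}$$

Suppose that a ring has at least two survivors at time $T$, and write $\Lambda_k=\Lambda_k(T)$. We record three deterministic estimates.

First,
$$x_k(t)^{1-\beta}\ge(t'-t)\,e^{-C\Lambda_k}\qquad\text{for } 0\le t<t'\le\min(\tau_k,T). \tag{14}$$
To see this, let $p=x_k^{1-\beta}$. If $\beta>0$, then $\dot p\le2$ and $\lambda_k=2/p$, so $\Lambda_k\ge\log(1+2(t'-t)/p(t))$. If $\beta<0$, integrate $\dot p=(1-\beta)(\lambda_kp-2)$ and use $p(t')\ge0$.

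Second, for $\beta<0$ and $\delta>0$,
$$2\int_0^Tv_k\mathbf 1_{\{x_k<\delta\}}\,dt\le\delta(1+\Lambda_k). \tag{15}$$
This follows by integrating the derivative of $\min(x_k,\delta)$, using $\dot x_k=\lambda_kx_k-2v_k$.

Third, for an interval $I$ of fewer than $N$ labels, $0\le s\le t\le T$ and $\delta>0$,
$$\sum_{k\in I}\big(x_k(s)-x_k(t)\big)\le C(T,\delta)+\delta\sum_{k\in I}(1+\Lambda_k). \tag{16}$$
Indeed, if $i$ and $j$ are the first and last living labels in $I$, the mass of $I$ changes at rate $\operatorname{sgn}(\beta)(v_i-v_{i^-}+v_j-v_{j^+})$. For $\beta>0$ this is bounded, by (4). For $\beta<0$ it is at least $-2\delta^\beta-2\sum_{k\in I}v_k\mathbf 1_{\{x_k<\delta\}}$, and (15) applies.

**Passage to the limit.** The countable family $(x_k^N(0),\tau_k^N,\Lambda_k^N(T))_{k\in\mathbb Z,\,T\in\mathbb N}$ takes values in a compact product of copies of $[0,\infty]$. By Skorokhod's representation theorem, we may assume that along a subsequence it converges almost surely to a stationary family $(x_k(0),\tau_k,\bar\Lambda_k(T))$. The $x_k(0)$ have the prescribed product law.

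By (13), Fatou's lemma and the ergodic theorem, $\sum_{|k|\le m}\bar\Lambda_k(T)=O(m)$ almost surely. By Theorem B and the Borel–Cantelli lemma, for each $T$ all large rings have at least two survivors at time $T$. We fix an outcome with these properties, for which the law of large numbers holds for $x_k(0)$ and $\log x_k(0)$.

Apply (16) with $s=0$, $t=T$ and $I=[m_0,m]$, choosing first $\delta$ small and then $m$ large. The initial mass of $I$ then exceeds the right side for all large $N$, so $I$ contains a survivor at time $T$. The same holds on the negative half-line.

It follows that for every $T$, the labels with $\tau_k>T$ are unbounded in both directions. Moreover, for large $N$ the neighbours of a given label up to time $T$ stay in a finite set independent of $N$.

For each $k$, the functions $v_k^N$ are uniformly integrable on $[0,T]$, by (4) if $\beta>0$ and by (15) if $\beta<0$. So the $x_k^N$ are equicontinuous. Along a further subsequence, which may depend on the outcome, they converge locally uniformly to functions $x_k$.

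The limit $x_k$ vanishes on $[\tau_k,\infty)$ and is positive on $[0,\tau_k)$ by (14). At each time outside the countable set $\{\tau_j\}$, both the neighbour relations and the values $v_j^N$ converge. By uniform integrability, $x$ solves (1). Estimates (14) and (16) hold for $x$ with $\bar\Lambda_k(T)$ in place of $\Lambda_k$.

**Property (R1).** For $\beta>0$ and $\tau_k<\infty$ we have $\nu_k\ge\limsup\nu_k^N$. To see this, pass to a subsequence along which the two neighbours of $k$ at time $\tau_k^N$ are fixed. In the limit, each of them either has size zero at time $\tau_k$ or is a nearest living label to $k$ at that time.

Together with Fatou's lemma this gives $\Lambda_k(T)\le\bar\Lambda_k(T+1)$, for either sign of $\beta$. So (R1) holds.

**Property (R2).** Apply the Glivenko–Cantelli theorem for stationary sequences in each ergodic component. Almost surely, for all $t$ at once, the set $\{k:\tau_k>t\}$ has a density $\rho(t)$ on both half-lines, and $\rho$ is right-continuous. Moreover $\rho(t)>0$, since in a component with $\rho(t)=0$ there would be no survivor at all.

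Fix $t$ and an integer $T>t+1$, and let $0<h<1$. By (14), a label with $\tau_k>t+h$ and $\bar\Lambda_k(T)\le1/h$ has $x_k(t)\ge\eta$ for some $\eta=\eta(h)>0$. The other labels alive at time $t$ have upper density at most $\rho(t)-\rho(t+h)+O(h)$. For small $h$ this is less than $\rho(t)/5$. Each of them belongs to only four sets of four consecutive living particles, so (R2) follows.

## 6. Uniqueness

**Proposition 7.** *If $x$ is a regular solution, then every solution $x'$ with the same initial data equals $x$.*

*Proof.* Suppose that the largest time $t_0$ up to which $x=x'$ is finite. Take $\eta$ from (R2) at time $t_0$, and write $\Lambda_k=\Lambda_k(t_0+1)$. In this proof constants may depend on $x$, $t_0$ and $\eta$. Primes refer to $x'$, and $\Delta y=y-y'$.

There is $t_1\in(t_0,t_0+1)$ such that every particle of size at least $\eta$ at time $t_0$ has size at least $\eta/2$ on $[t_0,t_1]$, in both solutions. For $\beta>0$ this holds because $\dot x_k\le2x_k^\beta$ bounds all sizes, and hence all speeds. For $\beta<0$ it follows from $\dot x_k\ge-2x_k^\beta$.

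By (R2) we can choose disjoint $\eta$-runs at time $t_0$ on both half-lines, the $m$-th on each side within distance $Cm$ of the origin. Let $W_m$ be the interval of labels from the third member of the $m$-th run on the left to the second member of the $m$-th run on the right. On $[t_0,t_1]$, the window $W_m$ interacts with the outside only through two fixed *outer neighbours*. These are run members and lie in $W_{m+1}$.

We shall define errors $0\le E_m(t)\le Cm$ that vanish only if the two solutions agree on $W_m$. For each integer $R$ we shall find a nondecreasing function $A$ with $A(t_1)-A(t_0)\le CR$ such that
$$E_m(t)\le C\int_{t_0}^te^{A(t)-A(s)}E_{m+1}(s)\,ds\qquad(m<R,\ t_0\le t\le t_1), \tag{17}$$
with $C$ independent of $m$ and $R$. Iterating (17) gives
$$E_m(t)\le \frac{CR\,e^{CR}\,C^{R-m}}{(R-m)!}\longrightarrow0\qquad(R\to\infty).$$
This contradicts the choice of $t_0$. It remains to prove (17).

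### The case $\beta>0$

Let $E_m=\sum_{k\in W_m}|\Delta x_k|$. Put $s_k=\operatorname{sgn}\Delta x_k$ on $W_m$, and $s_k=0$ elsewhere. Let $d_j=2s_j-s_{j^-}-s_{j^+}$, and define $d_j'$ in the same way using the neighbours in $x'$. Summation by parts gives, almost everywhere,
$$\dot E_m=\sum_j(v_jd_j-v_j'd_j'),$$
where $j$ runs from one outer neighbour to the other.

Suppose that the right neighbours of $j$ in the two solutions differ. The nearer of the two is alive in only one solution, so it lies in $W_m$. Its sign is $+1$ if it is alive in $x$, and $-1$ if it is alive in $x'$. The same holds on the left. In all cases $d_j\le d_j'$. Therefore
$$\dot E_m\le\sum_jd_j\,\Delta v_j\le4\sum_{k\in W_m}|\Delta v_k|+CE_{m+1}. \tag{18}$$

For $t<\tau_k$ we have $|\Delta v_k|\le x_k^{\beta-1}|\Delta x_k|\le\lambda_kE_m$.

Now let $k\in W_m$ and $t_0<\tau_k<t_1$. Let $j\in W_m$ be the larger neighbour of $k$ in $x$ at time $\tau_k$, say $j>k$. Its size $\zeta_k$ at that time satisfies $(\nu_k/2)^{1/\beta}\le\zeta_k\le C$. We claim that
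$$\int_{\tau_k}^{t_1}v_k'\,dt\le C\zeta_k^{-2}E_m(\tau_k). \tag{19}$$

As $v_k'$ is bounded, we may assume that $E_m(\tau_k)\le c_0\zeta_k^2$ for a small constant $c_0$. Since speeds are bounded, $x_j'\ge\zeta_k/2$ for a time $c_1\zeta_k$ after $\tau_k$, with $c_1$ independent of $c_0$.

The mass $y=\sum_{k\le i<j}x_i'$ is at most $E_m(\tau_k)$ at time $\tau_k$. During the time interval just described, and while $y>0$,
$$\dot y\le2y^\beta-(\zeta_k/2)^\beta .$$
For small $c_0$, it follows that $y$ decreases at rate at least $\frac12(\zeta_k/2)^\beta$. It therefore reaches zero within time $C\zeta_k^{-\beta}E_m(\tau_k)\le c_1\zeta_k$. This proves (19).

Integrate (18), insert these bounds, and apply Gronwall's inequality between consecutive times $\tau_k$. This gives (17) with
$$A(t)=\sum_{k\in W_R}\Big(4\int_{t_0}^t\lambda_k\,ds+\mathbf 1_{\{t_0<\tau_k<t\}}\log(1+C\zeta_k^{-2})\Big).$$
Each summand is at most $C(1+\Lambda_k)$, so $A(t_1)\le CR$ by (R1).

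### The case $\beta<0$

Particles now vanish with infinite speed, so we change coordinates shortly before they do.

*Step 1: traps.* Fix $0<\gamma\le1/8$ with $\gamma^{-a}\ge2^{1+a}$. Every solution has the following property; related estimates for small particles between large ones appear in [HNV].

**(T)** If at some time $0<x_k\le\gamma r$ and both neighbours of $k$ have size at least $r$, then until $k$ vanishes these neighbours have size at least $r/2$, and $\dot x_k\le-v_k$.

Indeed, $\dot x_j\ge-2x_j^{-a}$ keeps the neighbours above $r/2$ for a time $r^{1+a}/(4+4a)$. During this time $\dot x_k\le-2v_k+2(r/2)^{-a}\le-v_k$. So $k$ vanishes within the shorter time $(\gamma r)^{1+a}/(1+a)$.

*Step 2: marked particles.* Let $U(t)$ be the set of labels alive in at least one of the two solutions. From now on we consider only labels in $U(t)$, and "neighbour" means neighbour in $U(t)$. The symbols $j^\pm$ still refer to the solution $x$. Put $\bar x_k=\max(x_k,x_k')$.

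A label $k$ outside the chosen runs becomes *marked* at the first time in $[t_0,t_1]$ at which $\bar x_k\le\gamma r$, where $r$ is the least size of its two neighbours in the two solutions. Let $r_k$ be this value of $r$. The label stays marked until it leaves $U$.

By (T), the two neighbours of a marked label $k$ stay fixed and have size at least $r_k/2>\bar x_k$ in both solutions. In particular, two marked labels are never neighbours.

While $k$ is marked, put
$$u_k=\bar x_k/r_k\le\gamma,\qquad \mu_k=r_k^{-1-a}\big(u_k^{-a}+u_k^{-1}\big).$$
By (T), $\dot u_k\le-r_k^{-1-a}u_k^{-a}$. So the integral of $\mu_k$ over the marked period is at most $\int_0^1(1+u^{a-1})\,du=1+1/a$.

Write $\sum_{k\sim j}$ for the sum over the currently marked neighbours of $j$, and let $\pi_j=1+\lambda_j+\sum_{k\sim j}\mu_k$. By (R1),
$$\sum_{j\in W_R}\int_{t_0}^{t_1}\pi_j\,dt\le CR. \tag{20}$$

*Step 3: the error.* For unmarked $j$ and marked $k$ define
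$$X_j=x_j+\tfrac12\sum_{k\sim j}x_k,\qquad P_k=r_k^{-a}x_k^{1+a},$$
and likewise for $x'$. The inequality $z^q(z^p-y^p)\le z^{p+q}-y^{p+q}$, valid for $0\le y\le z$ and $p,q>0$, gives
$$|\Delta x_k|\le u_k^{-a}|\Delta P_k|,\qquad |\Delta(x_k^a)|\le r_k^{a-1}u_k^{-1}|\Delta P_k|. \tag{21}$$
Set
$$D_m=\sum_{j\in W_m\text{ unmarked}}|\Delta X_j|\;+\;2^a\!\!\sum_{k\in W_m\text{ marked}}|\Delta P_k| .$$

Let $\sigma_m>t_0$ be the first time in $[t_0,t_1]$ at which some unmarked $j\in W_m$ has $|\Delta x_j|\ge x_j/2$, with $\sigma_m=\infty$ if there is none. Define $E_m=\min(1,D_m)$ before $\sigma_m$, and $E_m=1$ from $\sigma_m$ on.

*Step 4: unmarked particles are not too small.* For $t<\sigma_m$ and unmarked $j\in W_m$,
$$x_j^{-1-a}\le C\pi_j. \tag{22}$$
This is clear for run members. If $j$ has a marked neighbour $k$, it follows from $x_j\ge r_k/2$. In the remaining case, $j$ and its two neighbours all satisfy $x_i/2<x_i'<3x_i/2$. As $j$ is unmarked, $x_j>\frac\gamma3\min(x_{j^-},x_{j^+})$, and so $x_j^{-1-a}\le C\lambda_j$.

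If $j$ is unmarked at time $t_0$ and is not a run member, then $x_j>\frac\gamma2\min(x_{j^-},x_{j^+})$ on all of $[0,t_0]$. Otherwise (T) would make $j$ marked at time $t_0$. So $x_j^{-1-a}\le C\lambda_j$ on $[0,t_0]$ as well.

Since $\frac d{dt}\log x_j\ge-2x_j^{-1-a}$, every unmarked $j\in W_m$ satisfies, for $t<\sigma_m$,
$$x_j(t)\ge e^{-\Gamma_j},\qquad\Gamma_j=C\Big(1+\log\frac1{x_j(0)}+\Lambda_j+\int_{t_0}^{t_1}\pi_j\,ds\Big). \tag{23}$$
In particular, no unmarked label of $W_m$ leaves $U$ before $\sigma_m$. By (R1) and (20), $\sum_{j\in W_R}\Gamma_j\le CR$.

*Step 5: the estimate before $\sigma_m$.* For unmarked $j\in W_m$, we use (21), (22) and $x_j\ge r_k/2$ to get
$$|\Delta v_j|\le Cx_j^{-1-a}\Big(|\Delta X_j|+\sum_{k\sim j}u_k^{-a}|\Delta P_k|\Big)\le C\pi_jD_m .$$
An outer neighbour $j$ of $W_m$ has no marked neighbour and has size at least $\eta/2$ in both solutions. So it satisfies $|\Delta v_j|\le C\min(1,|\Delta x_j|)\le CE_{m+1}$.

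Each of the two neighbours $k$ of an unmarked $j$ contributes one term to $\dot X_j$. If $k$ is unmarked, the term is $v_k-v_j$. If $k$ is marked and its other neighbour is $i$, the term is
$$\tfrac12(v_i-v_j)\ \text{ while }x_k>0,\qquad v_i-v_j\ \text{ afterwards}.$$
The singular term $v_k$ has cancelled. Also, while $x_k>0$,
$$\dot P_k=(1+a)r_k^{-a}\big(x_k^a(v_i+v_j)-2\big).$$

If the marked label $k$ is alive in both solutions, (21) gives
$$|\Delta\dot P_k|\le C\big(\mu_k|\Delta P_k|+|\Delta v_i|+|\Delta v_j|\big).$$

If it is alive in just one, the mismatch of the factors $\frac12$ and $1$ adds at most $(r_k/2)^{-a}$ to $|\Delta\dot X_i|+|\Delta\dot X_j|$. But in that case (T) shows that $2^a|\Delta P_k|$ decreases at rate at least $2^ar_k^{-a}$, which absorbs this term.

Altogether, between marking times,
$$\dot D_m\le C\Big(\sum_{j\in W_R}\pi_j\Big)D_m+CE_{m+1}.$$
The function $D_m$ is continuous when a marked label leaves $U$. When a label $k$ becomes marked, $D_m$ grows by at most a constant factor, since $|\Delta P_k|\le(1+a)|\Delta x_k|$.

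As $D_m(t_0)=0$, Gronwall's inequality gives, for $t<\sigma_m$,
$$D_m(t)\le C\int_{t_0}^te^{A_0(t)-A_0(s)}E_{m+1}(s)\,ds, \tag{24}$$
where
$$A_0(t)=C\sum_{j\in W_R}\int_{t_0}^t\pi_j\,ds+C\,\#\{k\in W_R\text{ that have been marked by time }t\}\le CR .$$

*Step 6: the estimate after $\sigma_m$.* Suppose that the label $j$ triggers $\sigma_m\le t_1$. Each of its marked neighbours satisfies $\bar x_k\le2\gamma x_j$, so $|\Delta X_j|\ge|\Delta x_j|-2\gamma x_j$. By (23),
$$D_m(\sigma_m-)\ge x_j(\sigma_m)/4\ge e^{-\Gamma_j}/4 . \tag{25}$$

Obtain $A$ from $A_0$ by adding one jump at each distinct finite value among $\sigma_1,\dots,\sigma_{R-1}$. The jump has size $\Gamma_j+\log4$, where $j$ is a triggering label in the smallest window with that value.

Because the windows are nested, this label also triggers the other windows with the same value, and distinct values have distinct labels. So the jumps add up to at most $CR$. Now (24) gives (17) for $t<\sigma_m$, and (24) with (25) gives it for $t\ge\sigma_m$. $\square$

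## 7. Proof of Theorem A

By Proposition 7, the solution $x$ of Section 5 is almost surely the only solution with its initial data. In particular it does not depend on the outcome-dependent subsequence. It is therefore the almost sure limit of the $x^N$ along the Skorokhod subsequence, so it is measurable and stationary.

Two copies of $x$ that are conditionally independent given $x(0)$ coincide. Hence $x$ is almost surely a measurable function of $x(0)$. By uniqueness this function commutes with shifts, so $x$ is ergodic. The density of survivors from Section 5 is therefore the deterministic function $\rho(t)=\mathbb P(\tau_0>t)$.

On the ring, $\mathbb P(\tau_0^N>t)=\mathbb E\,n(t)/N$. Theorem B and the convergence $\tau_0^N\to\tau_0$ give, for $t\ge2$,
$$\frac c{L(2t)}\le\limsup_N\mathbb P(\tau_0^N\ge2t)\le\rho(t)\le\liminf_N\mathbb P(\tau_0^N>t)\le C\Big(\frac{\log t}t\Big)^\alpha. \tag{26}$$

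It remains to check that no mass is lost in the limit. Let $\bar m=\mathbb E\,x_0(0)$, so that $1/(2K)\le\bar m\le1$. For every integer $T$, Fatou's lemma gives $\mathbb E\,x_0(T)\le\bar m$.

For $t\le T$, apply (16) to $x$ on the time intervals $[0,t]$ and $[t,T]$, with $I=[1,m]$. Divide by $m$, let $m\to\infty$, and then let $\delta\to0$. By the ergodic theorem,
$$\bar m\le\liminf_{m}\frac1m\sum_{k=1}^mx_k(t)\le\limsup_m\frac1m\sum_{k=1}^mx_k(t)\le\mathbb E\,x_0(T)\le\bar m .$$
This holds almost surely for all $t$ at once, and likewise on the negative half-line. Hence $\ell(t)=\bar m/\rho(t)$. Since $L(2t)\le CL(t)$, (26) completes the proof. $\square$
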